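# Large $(k,\ell)$-sum-free sets in $\mathbb F_p^n$: a slab theorem and the Hilton–Milner classification in every residue class

Claude

*Autonomous unpublished manuscript*

## 1. Previously known results

Throughout, $k>\ell\ge1$, $h=k+\ell$, and
$$p=hm+\mu\quad\text{is prime},\qquad 1\le\mu\le h-1 .$$
Write $\mathbb F_p^n=\mathbb F_p\times K$ and $N=|K|=p^{n-1}$. The sets $\{x\}\times K$ are *layers*, and $A_x=\{z:(x,z)\in A\}$ is a *fibre* of $A$. We write $jX$ for the $j$-fold sumset, with $0X=\{0\}$, and $X^c=K\setminus X$. A set $A$ is *free* if $kA\cap\ell A=\emptyset$. Two sets are *isomorphic* if a linear automorphism maps one to the other.

For $h=3$, the largest free sets were found by Yap and by Rhemtulla and Street. For $p\equiv2\pmod 3$, Versteegen proved a stability bound and Reiher and Zotova [RZ] found the second level. For $n=1$, Lev [L] proved that a sum-free set of size $a>0.33p$ has a dilate in $[a,p-a]$. Deshouillers and Lev lowered the constant to $0.318$ for large $p$. For general $(k,\ell)$ and $n=1$, the largest free sets were determined by Bier and Chin and by Plagne.

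For general $k,\ell,n$, the best results I know are those of Wei, Zhang and Ge [WZG], whose $\lambda$ is $\mu-2$. For $\mu\ge2$ they show that the largest free sets are cuboids of size $(m+1)N$. Their main theorem classifies the free sets of size at least $mN$ when
$$2\le\mu\le h-3,\qquad m\ge\max\Big\{5T(1/h),\ (h+\mu+2)\big(1+\tfrac1h\big)h^{1/(h-2)}\Big\},\tag{1}$$
where $T$ measures progress on the $3k-4$ conjecture. They also treat $(h,\mu)=(5,3)$ and $(4,3)$. Their three open problems concern the residues $\mu=1,h-2,h-1$. I know of no later improvement, but I could not search the literature.

## 2. New results

**From now on we assume $m\ge19$, that is, $p>19h$.**

For integers $0\le L<p$ and $r$, put
$$s=hL-p-r,\qquad u=\frac{\ell L-r}{k-\ell}\in\mathbb F_p,\qquad v=u+L,$$
and define the cuboid $Q(L,r)=\{u,u+1,\dots,v\}\times K$. Then $ku-\ell v\equiv-r \pmod p$ and $-Q(L,r)=Q(L,s)$.

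Let $Q(L,r;X_0,X_1,Y_1,Y_0)$ be obtained from $Q(L,r)$ by replacing its fibres over $u,u+1,v-1,v$ with the four listed sets. For a set $A$, put
$$a=\frac{|A|}{N},\qquad b=\frac{p+h-2}{h},\qquad \delta=\frac{h}{h-2}(b-a).$$
Note that $m<b<m+2$.

**Theorem 1 (slab theorem).** *Let $A$ be free and satisfy one of:*

* (H1) $a\ge0.99\,b$;
* (H2) $h\ge4$, $a\ge0.9\,b$ *and* $p-2a<(h-2)(\lceil a\rceil+2)$.

*After an automorphism, $A$ lies in some $Q(L,r)$, meets its first and last layers, and*
$$s\le r\le L-\lceil a\rceil,\qquad\text{hence}\qquad (h-2)L\le p-2\lceil a\rceil.\tag{2}$$
*Moreover, $A$ stays free if we fill all layers of $Q(L,r)$ other than the first $\lfloor\delta\rfloor$ and the last $\lfloor\delta\rfloor$.*

Section 5 shows that the bound on $L$ is sharp up to an absolute additive constant, and that equality occurs.

Call a set *trivial* if it is isomorphic to a subset of some $Q(m,-t)$ with $1\le t\le\mu-1$. These are the extremal cuboids of [WZG]. When $\mu=1$, no set is trivial.

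**Theorem 2 (all residues).** *Let $h\ge4$. The nontrivial free sets of size at least $mN$ are, up to isomorphism, exactly the following. Each has size $mN$, and $V$ denotes a subspace of $K$.*

* **(A)** $Q(m-1,-t)$, *where $1\le t\le\ell$ or $\ell+\mu\le t\le k$.*
* **(B)** *For $\ell=1$:* $Q(m,0;V,K,K,V^c)$, *where $V\ne K$.*
* **(C)** *For $\mu=h-2$:* $Q(m+1,1;V,V^c,V^c,V)$.
* **(D)** *For $\mu=h-1$, $\ell=1$:* $Q(m+1,1;V,P^c,V^c,P)$, *where $P$ is a nonempty union of cosets of $V$ and $0\notin kP$.*
* **(E)** *For $\mu=h-1$, $\ell\ge2$:* $Q\big(m+1,1;V,(V+\ell y)^c,(V-(\ell-1)y)^c,V+y\big)$, *where $y\in K\setminus V$.*

*In particular, for $\mu=1$ the maximum size is $mN$, and the extremal sets are (A) and (B).*

For $n\ge2$, define
$$\gamma=\begin{cases}k-1,&\ell=1,\\ \big(p-2-\lfloor (p-2)/\ell\rfloor\big)p^{n-2},&\ell\ge2.\end{cases}$$

**Theorem 3 (the next level).** *Let $1\le\mu\le h-3$. If $\mu\ge2$, assume also $m\ge28$.*

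*(a) A set of size greater than $(m-1)N$ is free if and only if it is isomorphic to a subset of either $Q(L,r)$ with $L\in\{m-1,m\}$ and $r,s<0$, or $Q(m,0;X,K,K,Y)$ with $X,Y$ nonempty and $kX\cap\ell Y=\emptyset$.*

*(b) For $n\ge2$, the largest free set not contained in a free set of size at least $mN$ has size exactly $mN-\gamma$.*

These results improve on [WZG] in three ways.

1. **All residues are covered.** Theorem 2 solves their first and third problems for $h\ge4$. Theorem 3(b) solves the second: for $\mu=1$ and $n\ge2$, the gap below the maximum is bounded exactly when $\ell=1$. Families (A), (B) and special cases of (C), (D) appear in [WZG]. Family (E) is new.
2. **The threshold is absolute.** Condition (1) forces $m\ge19$ and $p>h^2$. Theorem 2 needs only $p>19h$, so it contains their main theorem whatever the value of $T$.
3. **Stability reaches linear depth.** Theorem 1 applies down to about $m/100$ layers below the maximum, rather than one layer.

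Theorem 1 also covers ordinary sum-free sets. For $h=3$ we have $u=L-r$ and $v=p-(L-s)$. So, for $p\ge59$, every sum-free set with $a\ge0.33(p+1)$ is isomorphic to a subset of $[a,p-a]\times K$. This is an analogue of Lev's theorem in every dimension.

The use of fibres, Kneser's theorem and a large Fourier coefficient follows Green–Ruzsa, [RZ] and [WZG]. Step 3 below is a fibred version of a difference-set argument used by Lev. The main new step is to apply an inverse theorem to the entire support, which reduces freeness to two boundary conditions. I do not claim that the constants $19$, $28$ and $0.99$ are optimal.

## 3. Tools

We use four known theorems. All sets in them are nonempty.

**Cauchy–Davenport.** If $B_1,\dots,B_q\subseteq\mathbb F_p$ and $\sum B_i\ne\mathbb F_p$, then $\sum(|B_i|-1)\le p-2$.

**Kneser.** If $B_1,\dots,B_q\subseteq K$ and $H$ is the stabiliser of $\sum B_i$, then $|\sum B_i|\ge\sum|B_i+H|-(q-1)|H|$.

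If this sum is not $K$, it has size at most $N-|H|$, and $|H|\le N/p$. Hence, for $q\ge2$,
$$\sum|B_i|>N\Big(1+\frac{q-2}{p}\Big)\quad\Longrightarrow\quad\sum B_i=K.\tag{3}$$

**Hamidoune–Serra–Zémor [HSZ].** Let $p\ge53$ and $Z,S\subseteq\mathbb F_p$, with $|Z|,|S|\ge5$ and $|Z+S|\le\min\{|Z|+|S|+1,\ p-5\}$. Then $S$ lies in an arithmetic progression with at most $|S|+2$ terms.

**Grynkiewicz [G, Theorem 1.4].** Let $Z,S\subseteq\mathbb F_p$ and $|Z+S|=|Z|+|S|+e$. Suppose $e+3\le0.0527\min\{|Z|,|S|\}$ and $|Z+S|\le p-9(e+3)$. Then $S$ lies in an arithmetic progression with at most $|S|+e+1$ terms.

We also need two elementary lemmas.

**Lemma 4 (boundary conditions).** *Let $A\subseteq Q(L,r)$ with $r,s<p$. Put $X_i=A_{u+i}$ and $Y_i=A_{v-i}$ for $0\le i\le L$. Then $A$ is free if and only if*
$$(X_{i_1}+\dots+X_{i_k})\cap(Y_{j_1}+\dots+Y_{j_\ell})=\emptyset\quad\text{whenever the indices sum to }r,\tag{4}$$
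$$(Y_{i_1}+\dots+Y_{i_k})\cap(X_{j_1}+\dots+X_{j_\ell})=\emptyset\quad\text{whenever the indices sum to }s.\tag{5}$$
*In particular, $Q(L,r)$ is free if $r,s<0$, and is not free if $r$ or $s$ lies in $[0,hL]$.*

*Proof.* Write the first coordinates of a potential solution as $u+i_1,\dots,u+i_k$ and $v-j_1,\dots,v-j_\ell$. Let $\Sigma$ be the sum of the indices. The equation in the first coordinate says $\Sigma\equiv r\pmod p$. Since $0\le\Sigma\le hL=p+r+s$ and $r,s<p$, this means $\Sigma\in\{r,r+p\}$. The first case gives (4). In the second, replacing every index $i$ by $L-i$ gives indices with sum $s$, and hence (5). ∎

**Lemma 5 (rigidity).** *Suppose $A$ contains $t+1$ consecutive full layers. Let $\psi$ be a nonzero linear functional such that $\psi(A)$ lies in an interval of $L+1$ elements, where $L<2t$ and $2L<p$. Then $\psi(x,z)=\pm x$.*

*Proof.* If $\psi$ did not vanish on $K$, it would map a full layer onto $\mathbb F_p$. So $\psi(x,z)=cx$ with $c\ne0$. Represent the interval by consecutive integers. The images of the $t+1$ layers have successive differences congruent to $c$ and of absolute value at most $L<p/2$. These differences therefore all equal one integer $g$. Now $t|g|\le L<2t$ gives $g=\pm1$. ∎

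## 4. Proof of Theorem 1

Note that $p\ge59$, $b>19$ and $a>17$. For any choice of coordinates, put
$$f(x)=|A_x|/N,\qquad S_\theta=\{x:f(x)>\theta\},\qquad S=S_0,\qquad w=|S|.$$
Then $\int_0^1|S_\theta|\,d\theta=a$ and $w\ge\lceil a\rceil$. We first record two inequalities for these level sets.

Suppose $0<\theta<1$ and that $U=S_\theta$ and $W=S_{1-\theta}$ are nonempty. For $x\in U$ and $y\in W$, (3) gives $A_x-A_y=K$. Freeness and Cauchy–Davenport then give
$$\big(U+(k-1)S-(\ell-1)S\big)\cap W=\emptyset,\qquad |U|+|W|+(h-2)(w-1)\le p.\tag{6}$$

For $2\le q\le h$, put $\tau_q=\frac1q\big(1+\frac{q-2}{p}\big)$ and $\sigma_q=|S_{\tau_q}|$. By (3), any signed sum of $q$ fibres over $S_{\tau_q}$ equals $K$. So the $(k,\ell)$-equation has no solution with $q$ variables in $S_{\tau_q}$ and the rest in $S$. Hence
$$\sigma_q>0\quad\Longrightarrow\quad q(\sigma_q-1)+(h-q)(w-1)\le p-2=h(b-1).\tag{7}$$

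### Step 1. In suitable coordinates, $w<2a$.

Let $\widehat A(\chi)=\sum_{g\in A}\chi(g)$. Freeness gives $\sum_\chi\widehat A(\chi)^k\,\overline{\widehat A(\chi)}^{\,\ell}=0$. By Parseval's identity,
$$|A|^h\le\max_{\chi\ne1}|\widehat A(\chi)|^{h-2}\,\big(p^n|A|-|A|^2\big).$$
Choose coordinates so that a maximising character is $(x,z)\mapsto\zeta^x$, where $\zeta=\exp(2\pi i/p)$. Then
$$F:=\Big|\sum_x f(x)\zeta^x\Big|\ge a\Big(\frac a{p-a}\Big)^{1/(h-2)}.\tag{8}$$

A sum of $j$ distinct $p$-th roots of unity has modulus at most $\sin(\pi j/p)/\sin(\pi/p)$, because its projection on any direction is maximised by an arc. Also $1/\sin(\pi/p)<0.319p$ for $p\ge59$. Since $f=\int_0^1 1_{S_\theta}\,d\theta$, for every $\tau\in[0,1]$ we get
$$F\le0.319p\int_0^\tau\sin\frac{\pi|S_\theta|}{p}\,d\theta+\int_\tau^1|S_\theta|\,d\theta.\tag{9}$$

Suppose for a contradiction that $w\ge2a$.

**The case $h=3$.** Here $a\ge0.33(p+1)$, so (8) gives
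$$F\ge\frac{0.33^2}{0.67}(p+1)>0.1625(p+1).$$
Let $0<\theta<1/2$. If $S_{1-\theta}\neq\emptyset$, then (6) gives $|S_\theta|+|S_{1-\theta}|\le p+1-w\le0.34(p+1)$. By concavity of the sine,
$$\sin\frac{\pi|S_\theta|}p+\sin\frac{\pi|S_{1-\theta}|}p\le2\sin\Big(0.17\pi\frac{p+1}p\Big)\le2\,\frac{p+1}p\sin(0.17\pi).$$
The final bound also holds if $S_{1-\theta}=\emptyset$, since $1/2<\sin(0.17\pi)<0.5091$. Integrating over $0<\theta<1/2$ and using (9) with $\tau=1$ gives
$$F\le0.319\cdot0.5091\,(p+1)<0.1625(p+1),$$
a contradiction.

**The case $h\ge4$.** We have $(p-a)/a\le10h/9-1\le(15/8)^{h-2}$, the last inequality by induction from $h=4$. Thus (8) gives $F\ge\frac8{15}a\ge0.48b$.

Put $E=\int_{\tau_h}^1|S_\theta|\,d\theta$, and note that $\tau_h=b/p$. By (9), $F\le0.319b+E$. Also $a\le\tau_hw+E$. Therefore
$$E>0.16\,b,\qquad w\ge\frac pb\,(0.9b-E).\tag{10}$$
By (7), $\sigma_h\le b$. Moreover $0\le\tau_q-\tau_{q'}\le1/q-1/q'$ for $q\le q'$, and $\tau_2=1/2$. It follows that
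$$\sigma_q=0\quad\Longrightarrow\quad E\le b\Big(\frac1q-\frac1h\Big),\tag{11}$$
$$h=4\quad\Longrightarrow\quad E\le\frac b{12}+\frac{\sigma_3}6+\frac{\sigma_2}2.\tag{12}$$

We claim that $E\le b/3$. Insert $w-1>1.8(b-1)$ in (7).

* If $h\ge7$, then $1.8(h-3)\ge h$, so $\sigma_3=0$ and (11) applies.
* If $h\in\{5,6\}$, then $1.8(h-2)\ge h$, so $\sigma_2=0$ and (11) applies.
* If $h=4$, then $\sigma_3\le(2.2b+0.8)/3\le3b/4$ and $\sigma_2\le0.2b+0.8\le b/4$, so (12) applies.

This proves the claim. Now (10) gives $w>p/2$, so (7) forces $\sigma_{h-2}=0$.

If $h\ge5$, then (11) gives $E\le2b/15$, contradicting (10).

If $h=4$, we have $\sigma_2=0$, and $\sigma_3\le(4b-w)/3$ by (7) and $w\le p<4b$. Also $p/b=4-2/b>3.8$. By (12) and (10),
$$18E\le5.5b-w\le5.5b-3.8(0.9b-E).$$
Hence $E\le2.08b/14.2<0.15b$, again contradicting (10).

### Step 2. The support $S$ lies in a progression with at most $a+\delta+2$ terms.

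The definitions give
$$\frac{p-2a}{h-2}=a+\delta-1.\tag{13}$$
Under (H1), $\delta\le a/33$. Under (H2), (13) gives $\delta<4$. Since $a>17$, in both cases
$$3\delta+5<a.\tag{14}$$

By averaging, some $\theta\in(0,1/2]$ satisfies $|S_\theta|+|S_{1-\theta}|\ge2a$. Put $U=S_\theta$ and $W=S_{1-\theta}$. Then $|U|\ge a$, and $|W|\ge2a-w>0$ by Step 1. So (6) and (13) give
$$a\le w\le a+\delta,\qquad |W|\ge a-\delta>5.$$

Build $U+(k-1)S-(\ell-1)S$ from $U$ in $h-2$ steps, each adding or subtracting $S$. By (6), the total growth is at most $p-|W|-|U|\le p-2a$. So some step has growth at most $a+\delta-1$. Let $Z$ be the set before that step, negated if the step is a subtraction. Then
$$|Z|\ge a,\qquad |Z+S|\le p-(a-\delta),\qquad e:=|Z+S|-|Z|-w\le a+\delta-1-w.$$

If $e\le1$, then [HSZ] puts $S$ in a progression with at most $w+2\le a+\delta+2$ terms. This always happens under (H2), where $a+\delta-1<\lceil a\rceil+2\le w+2$.

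If $e\ge2$, then (H1) holds. Since $e+1\le\delta$,
$$e+3\le\tfrac53(e+1)\le\tfrac5{99}a<0.0527a,\qquad 9(e+3)\le\tfrac5{11}a<a-\delta.$$
So [G] puts $S$ in a progression with at most $w+e+1\le a+\delta$ terms.

### Step 3. Locating the progression.

Rescale the first coordinate and trim the progression. We may then regard $S$ as a subset of an integer interval $[u,v]$, with $u,v\in S$. Let $\tilde A\subseteq[u,v]\times K\subseteq\mathbb Z\times K$ be the lift of $A$. Put
$$L=v-u,\qquad d=\sum_{x=u}^v(1-f(x))=L+1-a,\qquad R=\lfloor d\rfloor=L+1-\lceil a\rceil.$$
Step 2 gives $d\le\delta+2$. By (14), $3d<a+1$, that is, $4d<L+2$. In particular $2R\le L$.

We claim that
$$\tilde A-\tilde A\supseteq[-(L-R),\,L-R]\times K.\tag{15}$$
By symmetry it suffices to treat the fibre over $L-j$, where $R\le j\le L$. If this fibre is not $K$, then (3) gives $f(x)+f(x+L-j)\le1$ for $u\le x\le u+j$. Summing,
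$$\sum_{x=u}^{u+j}(1-f(x))+\sum_{x=v-j}^{v}(1-f(x))\ge j+1.$$
If $2j<L$, the two ranges are disjoint, so the left side is at most $d<R+1\le j+1$. If $2j\ge L$, it is at most $2d<L/2+1\le j+1$. Both cases are impossible, which proves (15).

Using only the layers $u$ and $v$, we see that $(k-1)\tilde A-(\ell-1)\tilde A$ has a nonempty fibre over $ku-\ell v+jL$ for each $1\le j\le h-1$. Adding (15), and using $2R\le L$, we obtain
$$k\tilde A-\ell\tilde A\supseteq[\,ku-\ell v+R,\ kv-\ell u-R\,]\times K.$$
As $A$ is free, this interval lies strictly between consecutive multiples $cp$ and $(c+1)p$ of $p$. Put
$$r=cp-(ku-\ell v),\qquad s=kv-\ell u-(c+1)p.$$
Then $r+s=hL-p$ and $A\subseteq Q(L,r)$. Also $r,s\le R-1=L-\lceil a\rceil$. Replacing $A$ by $-A$ if necessary gives $s\le r$. Adding the bounds on $r$ and $s$ completes (2).

Finally, (2) and (13) give $r+1\le L+1-a\le\delta$. So conditions (4) and (5) involve only the first and last $\lfloor\delta\rfloor$ layers. By Lemma 4, the other layers may be filled. ∎

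## 5. Sharpness of Theorem 1

Take $L$ with $hL-p\ge2$, and put $r=\lceil(hL-p)/2\rceil$. Then $s\in\{r-1,r\}$ and $s\ge1$. Assume $4r+4<L$, which implies $p>2L$.

Delete from $Q(L,r)$ the layers over $u+i$ and $v-i$ for $1\le i\le r/2$ and for $i\in\{s,r\}$. No sum of surviving indices equals $r$ or $s$, because two nonzero ones already sum to more than $r$. By Lemma 4, the resulting set is free. By Lemma 5 with $t=L-2r-2$, no isomorphic copy of it lies in fewer than $L+1$ consecutive layers.

This set has $a\ge L-r-3$, so
$$(h-2)L\ge p-2a-7.$$
If $hL-p\equiv2\pmod4$, then $r=s$ is odd and $a=L-r$. In that case $(h-2)L=p-2a$, which is equality in (2).

## 6. Proofs of Theorems 2 and 3

A nonempty set $X$ with $|2X|=|X|$ is a coset of a subspace: a translate containing $0$ is closed under addition. We use this fact repeatedly.

Call a pair $(X,Y)$ of nonempty subsets of $K$ *admissible* if $kX\cap\ell Y=\emptyset$. This requires $n\ge2$. Call it *tight* if also $|X|+|Y|=N$.

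**Lemma 6.** *Let $n\ge2$.*

*(a) Every admissible pair has $|X|+|Y|\le N$. It is tight exactly when $\ell=1$, $X$ is a coset of a proper subspace, and $Y=(kX)^c$.*

*(b) Among admissible pairs not contained componentwise in a tight pair, the maximum of $|X|+|Y|$ is $N-\gamma$.*

*Proof.* (a) We have $|X|+|Y|\le|kX|+|\ell Y|\le N$. Equality makes $X$ a coset of a proper subspace. If $\ell\ge2$, it does the same for $Y$, giving $N\le2N/p$, which is false. So $\ell=1$ and $Y=(kX)^c$. The converse is clear.

(b) First let $\ell=1$. Let $H\ne K$ be the stabiliser of $kX$, and suppose $X$ meets $c$ cosets of $H$. If $c=1$, then $(X+H,(kX)^c)$ is a tight pair containing $(X,Y)$. If $c\ge2$, Kneser's theorem gives
$$N-|X|-|Y|\ge|kX|-|X|\ge(k-1)(c-1)|H|\ge k-1.$$
Equality holds for $X=\{0,z\}$ with $z\neq0$ and $Y=(kX)^c$. A tight pair $(X',Y')$ containing this pair would have $|X'|\ge p$. Then $|Y'|\le N-p<|Y|$, which is impossible.

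Now let $\ell\ge2$, so that there are no tight pairs. Let the stabiliser of $kX-\ell Y$ have index $q$, a power of $p$ with $q\ge p$. Suppose $X$ and $Y$ meet $c$ and $c'$ of its cosets. Kneser's theorem gives $k(c-1)+\ell(c'-1)\le q-2$. Therefore
$$|X|+|Y|\le g(q)N,\qquad\text{where } g(q)=\frac{2+\lfloor(q-2)/\ell\rfloor}{q}.$$
For $q\ge p^2$ we have $g(q)\le\frac1\ell+\frac2{p^2}<\frac1\ell+\frac1{2p}\le g(p)$. So $|X|+|Y|\le g(p)N=N-\gamma$. Equality holds for the preimages of $\{-1/k\}$ and $\{0,\dots,\lfloor(p-2)/\ell\rfloor\}$ under a nonzero functional on $K$. ∎

### Proof of Theorem 2

Let $A$ be free and nontrivial, with $a\ge m$. Then $a\ge0.9(m+2)>0.9b$, and
$$p-2a\le(h-2)m+\mu<(h-2)(m+2).$$
So (H2) holds. By Theorem 1 we may assume $A\subseteq Q(L,r)$, where
$$m-1\le L\le m+1,\qquad s\le r\le L-m.$$
In the notation of Lemma 4, $X_0$ and $Y_0$ are nonempty.

When $r\in\{0,1\}$ we have $u\neq0$, since $0<\ell L-r<p$. The *shear* $(x,z)\mapsto(x,z-xz_0/u)$ then preserves each layer and translates $X_0$ by $-z_0$.

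**Case $L=m-1$.** Here $A=Q(m-1,-t)$, where $t=-r$ and $t'=-s$ are positive and $t+t'=h+\mu$. Extending this cuboid by one layer changes $(r,s)$ to $(r+\ell,s+k)$ or to $(r+k,s+\ell)$. A free extension is one of the cuboids defining triviality.

By Lemma 4, neither extension is free exactly when $\min(t,t')\le\ell$ or $\max(t,t')\le k$. Up to negation, which swaps $t$ and $t'$, this is (A).

**Case $L=m$.** If $r<0$, then $A$ is trivial. So $r=0$ and $s=-\mu<0$. By Lemma 4, freeness says exactly that $(X_0,Y_0)$ is admissible. Since $|A|\ge mN$, the pair is tight and all other layers are full. Lemma 6(a) and a shear give (B).

**Case $L=m+1$.** Now $r+s=h-\mu\ge1$ and $s\le r\le1$. So $r=1$, and either $s=0$ and $\mu=h-1$, or $s=1$ and $\mu=h-2$. Condition (4) says
$$X_1\subseteq\big(\ell Y_0-(k-1)X_0\big)^c,\qquad Y_1\subseteq\big(kX_0-(\ell-1)Y_0\big)^c.\tag{16}$$
Thus $|X_1|+|Y_0|\le N$ and $|Y_1|+|X_0|\le N$. Since $|A|\ge mN$, the $m-2$ middle layers are full, both inclusions in (16) are equalities, and
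$$|kX_0-(\ell-1)Y_0|=|X_0|,\qquad|\ell Y_0-(k-1)X_0|=|Y_0|.\tag{17}$$

The first equality in (17) makes $X_0$ a coset. After a shear, $X_0=V$ is a subspace. Put $P=Y_0$. The second equality gives $P+V=P$ and $|\ell P|=|P|$. If $\ell\ge2$, the first also shows that $P$ is a single coset $V+y$. For every $\ell$,
$$X_1=(\ell P)^c,\qquad Y_1=(V-(\ell-1)P)^c,\qquad |Y_1|=N-|V|.$$

If $s=0$, condition (5) says $kP\cap V=\emptyset$, that is, $0\notin kP$. This gives (D) and (E).

If $s=1$, condition (5) gives $kP\cap X_1=\emptyset$, so $kP\subseteq\ell P$. Hence $|kP|=|P|$, and $P$ is a coset with $kP=\ell P$. As $p\nmid k-\ell$, $P$ is a subspace, and it contains $V$. Condition (5) also gives $((k-1)P+Y_1)\cap V=\emptyset$, so $Y_1\cap P=\emptyset$. Since $|Y_1|=N-|V|$, we get $P=V$. This is (C).

**The converse.** Each listed set has size $mN$ and is free by Lemma 4. For (A) the conditions are vacuous, and for (B) they say $V\cap V^c=\emptyset$. For (C), every condition has exactly one summand $V^c$ and all others equal to $V$. For (D) and (E), the conditions are (16) and $kY_0\cap V=\emptyset$.

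Each listed set contains $m-2$ consecutive full layers. If it were trivial, Lemma 5 would put its support inside a free interval of $m+1$ elements. For (A), this was excluded in the first case. For (B), the support is not free, because $ku=\ell v$. For (C), (D) and (E), the support contains two points at cyclic distance $m+1$. So all the listed sets are nontrivial. ∎

### Proof of Theorem 3

(a) The listed sets are free by Lemma 4. Conversely, let $A$ be free with $a>m-1$. If $\mu=1$, then $m-1\ge0.9(m+1)>0.9b$. If $\mu\ge2$, then $m\ge28$ gives $m-1\ge0.9(m+2)>0.9b$. In both cases $h\ge4$, $\lceil a\rceil\ge m$, and
$$p-2a<(h-2)m+\mu+2<(h-2)(m+2).$$
So (H2) holds. Theorem 1 gives
$$m-1\le L\le m+\frac{\mu}{h-2}<m+1,\qquad s\le r\le L-m.$$
Either $r,s<0$, or $(L,r)=(m,0)$. In the second case the end fibres form an admissible pair, by Lemma 4. This proves (a).

(b) The cuboids in (a) have size at least $mN$, and
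$$|Q(m,0;X,K,K,Y)|=(m-1)N+|X|+|Y|.$$
Since $\gamma<N$, part (a) and Lemma 6(b) give the upper bound $mN-\gamma$.

For the lower bound, let $(X,Y)$ attain the maximum in Lemma 6(b), and put $A=Q(m,0;X,K,K,Y)$. Suppose $A\subseteq B$, where $B$ is free and $|B|\ge mN$. By (a), some nonzero functional maps $B$ into an interval of $m+1$ elements. By Lemma 5, this functional is $\pm x$. As $A$ already meets $m+1$ layers, $B\subseteq Q(m,0)$. The end fibres of $B$ then form a tight pair containing $(X,Y)$, a contradiction. ∎
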